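# Pointwise uncertainty quantification for trained sparse variational Gaussian processes with general kernels and likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pointwise credible intervals from sparse variational Gaussian processes whose inducing points are learned by maximizing the evidence lower bound (ELBO). For an arbitrary kernel and a smooth log-concave likelihood, we prove a local Pinsker inequality. It controls the error of every pointwise marginal by the ELBO gain from adding *one* inducing point, even when the Kullback–Leibler divergence to the posterior is large. For periodic Matérn priors of any smoothness $\gamma>0$ in any dimension $d$, and for Gaussian, binary or count data, we deduce that $m$ optimized inducing points reproduce all pointwise posterior marginals if and only if $m\gg n^{d/(2\gamma+d)}$. We compute the limiting frequentist coverage, and show that also learning the prior scale gives intervals of adaptive minimax length for self-similar truths.

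## 1 Introduction

Suppose that we observe $(x_1,y_1),\dots,(x_n,y_n)$, where the law of $y_i$ given $x_i\in\mathcal X$ depends on an unknown function $f$ through $f(x_i)$. Regression, binary classification and Poisson regression all have this form. A Gaussian process (GP) prior on $f$ yields a credible interval for $f(x)$ at each input $x$, but the posterior is expensive for Gaussian data and has no closed form otherwise.

The sparse variational Gaussian process (SVGP) [23, 10] replaces the posterior by a Gaussian law parametrized by $m\ll n$ inducing points. In practice their locations are learned by maximizing the evidence lower bound (ELBO), often together with the scale of the prior, and $m$ is raised until the ELBO stops improving. We ask whether the credible intervals produced in this way can be trusted.

Travis and Ray [24] analysed a conjugate model in dimension one, with a rescaled Brownian motion prior, a regular design and eigenvector inducing variables. For an $\alpha$-smooth truth and a $\gamma$-smooth prior, they showed that $m\gg n^{\frac{1}{1+2\gamma}\frac{2+\alpha}{1+\alpha}}$ suffices to match the pointwise coverage of the posterior. They left open the Matérn and squared exponential priors, other inducing variables, the smallest sufficient $m$, and data-driven tuning. We address these four questions for the trained method, without assuming conjugacy. Our contributions are as follows.

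1. For any kernel and data set, we bound the total variation error of every pointwise marginal in terms of $\sqrt\tau$, where $\tau$ is the largest ELBO gain from one extra inducing point (Theorem 3.1). This turns the usual stopping heuristic into a guarantee.
2. For periodic Matérn priors, ELBO-maximizing inducing points reproduce the posterior marginals uniformly in $x$ when $m\gg n^{d/(2\gamma+d)}$. No choice of $m=O(n^{d/(2\gamma+d)})$ inducing variables does so (Theorem 3.2). There is no logarithmic gap and no minimal smoothness.
3. For truths smoother than the prior, the coverage has an explicit conservative limit, which is the same for all the likelihoods considered (Theorem 3.3).
4. If the prior scale is trained as well, the intervals have adaptive minimax length, and cover self-similar truths after inflation by a constant (Theorem 3.4).
5. For the squared exponential prior and truths in its reproducing kernel Hilbert space, polylogarithmically many points give at least nominal coverage (Section 4).

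The proofs use no explicit formula for the trained inducing points. They rest on the fact that the posterior covariance function is an absolutely summable combination of kernel translates, each of which is tested by adding a single inducing point. An exchange argument then shows that no such addition can help much at an optimum.

**Related work.** The frequentist theory for SVGPs that we know of uses a Gaussian likelihood. Nieman et al. obtain contraction rates [17] and coverage of $L^2$-credible balls [18], and Vakili et al. [25] obtain coverage of enlarged pointwise intervals. Nieman and Szabó [16] prove adaptive $L^2$-contraction for ELBO-tuned priors with spectral inducing variables, and suggest increasing $m$ until the fit no longer changes. For the exact conjugate posterior, pointwise coverage is studied in [21, 28].

A second line of work bounds the approximation error through a global discrepancy. Burt et al. [5] find when the Kullback–Leibler (KL) divergence vanishes, and Xun [27] characterizes it up to a factor of two for any inducing subspace. Huggins et al. [11] control means and variances by a Fisher-type divergence. The stopping rule of [19] uses a bound on the total ELBO gap. In our results the KL divergence may tend to infinity (Remark 3.5).

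For non-conjugate models, Katsevich and Rigollet [12] bound the error of Gaussian variational inference when the squared dimension is small compared with $n$. The analogous condition on the effective dimension would here require $\gamma>d/2$.

**Organization.** Section 2 describes the method, Section 3 states the main results and Section 4 treats other priors. Section 5 discusses limitations. All proofs are in Appendix A.

## 2 Problem setup and sparse variational Gaussian processes

Let $k$ be a covariance kernel on $\mathcal X$ with $k(x,x)>0$. Let $H$ be its reproducing kernel Hilbert space, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $k_x=k(x,\cdot)$ and $k_i=k_{x_i}$. For a function $g$ we abbreviate $g_i=g(x_i)$.

Write $\ell_i(t)$ for the negative log-likelihood of $y_i$ when $f(x_i)=t$. The posterior under the prior $GP(0,k)$ is $\Pi$, and $\Pi_x$ is the posterior law of $f(x)$.

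**Assumption 2.1.** Each $\ell_i$ is $C^3$, with $\ell_i''>0$ and $|\ell_i'''|\le B\ell_i''$ for some $B\ge0$.

This is the self-concordance condition of Bach [1]. It holds with $B=0$ for Gaussian regression with known variance, and with $B=1$ for logistic and Poisson regression. Our frequentist results use the following model.

**Assumption 2.2.** The $x_i$ are i.i.d. Given the design, the $y_i$ are independent with densities $\exp\{yf_0(x_i)-\psi(f_0(x_i))\}$ with respect to a fixed measure. Here $f_0$ is bounded, $\psi$ is finite on $\mathbb R$, $\psi''>0$ and $|\psi'''|\le B\psi''$. We use $\ell_i(t)=\psi(t)-y_it$.

### 2.1 Sparse variational Gaussian processes

Represent the prior as $f(x)=\xi(k_x)$, where $\xi$ is isonormal on $H$. A choice of inducing variables is a finite-dimensional subspace $U\subset H$. We write $P$ for its orthogonal projection and $P^\perp=I-P$. The variational family gives $\xi|_U$ an arbitrary nondegenerate Gaussian law and keeps the prior on $U^\perp$.

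Its members are thus pairs $Q=(\mu,S)$, where $\mu\in U$ and $S$ is a positive definite operator equal to the identity on $U^\perp$. Under $Q$, the value $f(x)$ has law $Q_x=\mathcal N(\mu(x),\sigma_Q^2(x))$ with $\sigma_Q^2(x)=\langle k_x,Sk_x\rangle$. The objective is
$$\mathrm{ELBO}(Q)=-\sum_{i=1}^nE_Q\ell_i(f(x_i))-\tfrac12\|\mu\|^2-\tfrac12\operatorname{tr}(S-I-\log S).\tag{1}$$
It equals the log marginal likelihood minus $\mathrm{KL}(Q\|\Pi)$ [14], and has a unique maximizer $Q_U$. The pointwise credible interval is
$$C^\delta(x)=[\mu(x)-z_{1-\delta}\sigma_Q(x),\ \mu(x)+z_{1-\delta}\sigma_Q(x)],\qquad P(|\mathcal N(0,1)|\le z_{1-\delta})=1-\delta.$$

### 2.2 Trained inducing points

A finite set $Z\subset\mathcal X$ of inducing points corresponds to $U=\operatorname{span}\{k_z:z\in Z\}$. Write $Q_Z=Q_U$ and $\mathcal L(Z)=\mathrm{ELBO}(Q_Z)$. The *one-point gain* is
$$\tau(Z)=\sup_{z\in\mathcal X}\{\mathcal L(Z\cup\{z\})-\mathcal L(Z)\}.$$
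Let $r(x)=\|P^\perp k_x\|$ be the prior standard deviation of $f(x)$ given $f(Z)$, and let $\bar r=\max_ir(x_i)$.

We call $Z$ *trained with budget $m$* if $|Z|\le m$ and $\mathcal L(Z)\ge\sup_{|Z'|\le m}\mathcal L(Z')-o(1)$, for a fixed sequence $o(1)$. Our results hold simultaneously for all such sets.

## 3 Main results

### 3.1 General results on pointwise inference

Let $\hat f$ be the posterior mode, which minimizes $\frac12\|g\|^2+\sum_i\ell_i(g_i)$ over $H$. Set
$$w_i=\ell_i''(\hat f_i),\qquad A=\sum_iw_i\,k_i\otimes k_i,\qquad G=(I+A)^{-1},\qquad G(x,x')=\langle k_x,Gk_{x'}\rangle.$$
Thus $G(x,x')$ is the posterior covariance function in Gaussian regression with noise variances $1/w_i$. Put $s(x)=G(x,x)^{1/2}$ and $\bar s=\max_is(x_i)$. Define the Lebesgue constant
$$\Lambda=1+\sup_x\frac{\bar s}{s(x)}\sum_iw_i|G(x,x_i)|.$$
It does not depend on the inducing points. Since $\sum_iw_iG(x,x_i)^2\le s(x)^2$, we always have
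$$\Lambda\le1+\bar s\Big(\sum_iw_i\Big)^{1/2}.\tag{2}$$
For the Matérn priors below, $\Lambda$ is bounded.

**Theorem 3.1 (Local Pinsker inequality).** There are universal constants $c_0,C_0>0$ such that the following holds under Assumption 2.1, for every kernel, data set and finite set $Z$. If $B\Lambda(\bar s+\bar r)\le c_0$, then $Q=Q_Z$ satisfies
$$\sup_{x\in\mathcal X}d_{TV}(Q_x,\Pi_x)\le C_0\Lambda\big(\sqrt{\tau(Z)}+B\bar s\big).$$
Both marginals are also within this distance of $\mathcal N(\hat f(x),s(x)^2)$.

For a Gaussian likelihood the hypothesis is empty and the bound is $C_0\Lambda\sqrt{\tau(Z)}$. Pinsker's inequality would instead involve the whole remaining ELBO gap. For a given $x$, the proof only uses the candidate points $x,x_1,\dots,x_n$.

The theorem is deterministic, so the kernel and the inducing points may depend on the data in any way. It applies in particular to the rule that adds a point whenever some gain exceeds a tolerance $\tau$. Started from $Z_0$, this rule stops after at most $\mathrm{KL}(Q_{Z_0}\|\Pi)/\tau$ additions.

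### 3.2 Random design with rescaled Matérn prior

Let $\mathcal X=\mathbb T^d$. In this subsection Assumption 2.2 holds, with a continuous positive design density $p$. Fix $\beta>d/2$. For a bandwidth $h>0$, take the rescaled periodic Matérn kernel (see [3])
$$k(x,x')=\frac1{nh^{2\beta}}\sum_{j\in\mathbb Z^d}(1+|2\pi j|^2)^{-\beta}e^{2\pi\mathrm i\,j\cdot(x-x')},\qquad\text{so that}\quad\|g\|^2=nh^{2\beta}\|g\|_{H^\beta}^2.$$
We say that the prior has regularity $\gamma$ if $h=h_\gamma:=n^{-1/(2\gamma+d)}$. We allow
$$\gamma_0<\gamma<\beta,\qquad\gamma_0=\frac d2\Big(1-\frac d{2\beta}\Big).$$
This range always contains $\gamma=\beta-d/2$. That choice is the ordinary, unscaled Matérn prior of smoothness $\gamma$, and every $\gamma>0$ arises in this way. For $d=\beta=1$, the scaling agrees with that of [24]. We write $C^\alpha$ for the Hölder space on $\mathbb T^d$.

**Theorem 3.2 (Sharp threshold).** Let the prior have regularity $\gamma$, and let $f_0\in C^\gamma$.

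(i) If $m/n^{d/(2\gamma+d)}\to\infty$ and $Z$ is trained with budget $m$, then $Q=Q_Z$ satisfies $\sup_xd_{TV}(Q_x,\Pi_x)\to0$ in probability.

(ii) For every $K>0$ there is $c_K>0$ such that, with probability tending to one, $\sup_xd_{TV}((Q_U)_x,\Pi_x)\ge c_K$ for all subspaces $U\subset H$ of dimension at most $Kn^{d/(2\gamma+d)}$.

Part (ii) includes eigenvector and interdomain inducing variables, even if they are chosen after seeing the responses. Trained inducing points therefore attain the best threshold available to any inducing variables.

**Theorem 3.3 (Contraction and coverage).** In the setting of Theorem 3.2(i), fix $x\in\mathbb T^d$. Then $\sigma_Q(x)\asymp n^{-\gamma/(2\gamma+d)}$ with probability tending to one, and for every $M_n\to\infty$,
$$E_{f_0}Q\big(|f(x)-f_0(x)|>M_nn^{-\gamma/(2\gamma+d)}\big)\to0.$$
If $f_0\in C^\alpha$ for some $\alpha>\gamma$, then
$$P_{f_0}\big(f_0(x)\in C^\delta(x)\big)\to P\big(|\mathcal N(0,1-\tfrac d{2\beta})|\le z_{1-\delta}\big)>1-\delta.$$

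The contraction rate is minimax over $C^\gamma$. The limiting coverage does not depend on the likelihood, the design density or the truth. For $d=\beta=1$, a 90% interval has limiting coverage 98.0%, as for Brownian motion in [21, 24]. For the Matérn-5/2 prior in dimension one, the limit is 92.8%.

We now train the scale as well. Fix $\gamma_0<\gamma_-<\gamma_+<\beta$, and let $\mathcal H_n$ be the set of powers of two in $[h_{\gamma_-},h_{\gamma_+}]$. Let $(\hat h,Z)$ maximize the ELBO, up to $o(1)$, over $h\in\mathcal H_n$ and $|Z|\le m$.

Honest adaptive intervals do not exist over full Hölder balls [13], so we impose self-similarity, as in [22]. With $\mathcal F$ denoting Fourier coefficients, and for fixed constants $C_*,c_*,M_*>0$, define
$$\mathcal S^\alpha=\Big\{f:\ \|f\|_{C^\alpha}\le C_*,\ \ \sum_{|j|>M}|\mathcal Ff(j)|^2\ge c_*M^{-2\alpha}\text{ for all }M\ge M_*\Big\}.$$

**Theorem 3.4 (Adaptation).** Let $\alpha\in(\gamma_-,\gamma_+)$ and $m/n^{d/(2\alpha+d)}\to\infty$. Let $Q$ and $\Pi$ be the trained SVGP and the exact posterior at bandwidth $\hat h$. Uniformly over $f_0\in\mathcal S^\alpha$:

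(i) $\sup_xd_{TV}(Q_x,\Pi_x)\to0$ in probability;

(ii) with probability tending to one, $\hat h\asymp h_\alpha$ and $\sigma_Q(x)\asymp n^{-\alpha/(2\alpha+d)}$ for all $x$;

(iii) for every $\delta>0$ there is a constant $M$ such that, for every $x$, $\liminf_nP_{f_0}(|\mu(x)-f_0(x)|\le M\sigma_Q(x))\ge1-\delta$.

Any budget $m\gtrsim n^{d/(2\gamma_-+d)}$ meets the hypothesis without knowledge of $\alpha$.

**Remark 3.5 (Kullback–Leibler divergence).** For a Gaussian likelihood, the proof of Lemma A.5(a) gives
$$2\,\mathrm{KL}(Q_U\|\Pi)\ge\sum_{j>m}\{\lambda_j(A)-\log(1+\lambda_j(A))\},$$
where $\lambda_j$ denotes the $j$th largest eigenvalue; see also [5]. By Lemma A.3(d), this diverges when $m/n^{d/(2\gamma+d)}\to\infty$ slowly enough. Theorems 3.2(i) and 3.3 still apply.

## 4 Connections with other Gaussian process priors

Combining Theorem 3.1 with the crude bound (2) gives coverage for a wide class of kernels, without enlarging the intervals.

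**Proposition 4.1.** Suppose that Assumption 2.2 holds with $f_0\in H$. Let $\mathcal X$ be a compact metric space, $k$ continuous, and the design distribution of full support. Let $s_n\ge n^{-1/2}$ satisfy $\sqrt n\,s_n^2\log n\to0$, and suppose that with probability tending to one,
$$\|g\|_\infty^2\le s_n^2\Big(\|g\|^2+\sum_ig_i^2\Big)\quad\text{for all }g\in H.\tag{3}$$
If $\bar r\le n^{-1/4}$ and $ns_n^2\tau(Z)\to0$ in probability, then $\sup_xd_{TV}(Q_x,\Pi_x)\to0$ in probability. Moreover, $\liminf_nP_{f_0}(f_0(x)\in C^\delta(x))\ge1-\delta$ for every $x$.

**Corollary 4.2.** Let $k(x,x')=e^{-|x-x'|^2/2}$ on $[0,1]^d$. Suppose that Assumption 2.2 holds with $f_0\in H$ and a design density bounded away from zero. Start from a regular grid of mesh $c(\log n)^{-2}$, with $c$ small, and add inducing points while some gain exceeds $(\log n)^{-2d-1}$. This stops with $m=O_P((\log n)^{4d+2})$, and the conclusions of Proposition 4.1 hold.

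## 5 Discussion

The quantity that governs pointwise uncertainty quantification is the gain from one more inducing point. For Matérn priors, training drives it to zero once the budget exceeds the effective dimension by a diverging factor, well before the KL divergence vanishes.

Our results have several limits. The sharp threshold is proved on the torus. On a domain with boundary, Theorem 3.1 still applies, but we only have the bound (2) for $\Lambda$. Theorems 3.2–3.4 concern near-global maximizers of the ELBO, whereas the output of a local optimizer must be checked through Theorem 3.1. Assumption 2.1 excludes the probit likelihood. Finally, we adapt over the scale only, and do not treat an unknown noise variance or simultaneous credible bands.

## A Proofs

### A.1 General results on pointwise inference

In this subsection all implied constants are universal and $c_0$ is sufficiently small.

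Let $N$ be standard normal and put $L_i(a,v)=E\ell_i(a+\sqrt vN)$. Primes denote derivatives in $a$, so that $\partial_vL_i=L_i''/2$. The function $\log\ell_i''$ is $B$-Lipschitz, and $\log Ee^{t|N|}\le t+t^2/2$ for $t\ge0$. Hence
$$\Big|\log\frac{L_i''(a',v')}{L_i''(a,v)}\Big|\le B|a'-a|+B|v'-v|^{1/2}+\tfrac12B^2|v'-v|,\tag{4}$$
$$|\ell_i'(t+X)-\ell_i'(t)-\ell_i''(t)X|\le\tfrac12B\ell_i''(t)X^2e^{B|X|}.\tag{5}$$

Formula (1) makes sense for every $\mu\in H$. It is strictly concave in $(\mu,S^{1/2})$, because $f(x_i)$ can be represented as an affine function of this pair [6]. It tends to $-\infty$ at infinity and as $S$ becomes singular. So $Q_U=(\mu,S)$ exists and is unique. With $v_i=\sigma_Q^2(x_i)$, it is characterized by
$$e:=\mu+\sum_iL_i'(\mu_i,v_i)k_i\in U^\perp,\qquad S=(I+P\tilde AP)^{-1},\tag{6}$$
where $\tilde A=\sum_i\tilde w_ik_i\otimes k_i$ and $\tilde w_i=L_i''(\mu_i,v_i)$. Similarly, $\hat f+\sum_i\ell_i'(\hat f_i)k_i=0$.

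Put $\|g\|_*^2=\|g\|^2+\langle g,Ag\rangle$. Then $\|Gk_x\|_*=s(x)$ and $|g(x)|\le s(x)\|g\|_*$. We will use
$$Gk_x=k_x-\sum_iw_iG(x,x_i)k_i,\qquad\sum_iw_i|G(x,x_i)|\le(\Lambda-1)\frac{s(x)}{\bar s},\tag{7}$$
$$\langle Pk_x,(I+PAP)^{-1}Pk_x\rangle=\sup_{g\in U}\frac{g(x)^2}{\|g\|_*^2}\le s(x)^2.\tag{8}$$

We first treat the exact posterior. The Brascamp–Lieb inequality was used in a related way to control posterior moments in [7].

**Lemma A.1.** If $B\Lambda\bar s\le c_0$, then $\sup_xd_{TV}(\Pi_x,\mathcal N(\hat f(x),s(x)^2))\lesssim B\Lambda\bar s$.

*Proof.* For $\theta\in[0,1]$, let $\ell_{i,\theta}=\theta\ell_i+(1-\theta)T_i$, where $T_i$ is the quadratic Taylor polynomial of $\ell_i$ at $\hat f_i$. These functions satisfy Assumption 2.1.

On $\operatorname{span}\{k_x,k_1,\dots,k_n\}$, let $g$ have density proportional to $e^{-V}$, with $V(g)=\frac12\|g\|^2+\sum_i\ell_{i,\theta}(g_i)$. At $\theta=1$, the law of $g(x)$ is $\Pi_x$. The density has Gaussian tails uniformly in $\theta$, which justifies the integrations by parts below.

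Put $X_i=g_i-\hat f_i$. The quantity $\max_iEX_i^2$ is continuous in $\theta$ and equals $\bar s^2$ at $\theta=0$. Suppose that it is at most $4\bar s^2$.

Each $X_i$ is log-concave, so $Ee^{c|X_i|/\bar s}\le2$ by Borell's lemma [2]. Therefore $\bar w_i:=E\ell_{i,\theta}''(g_i)=w_i(1+O(B\bar s))$. Symmetrizing with an independent copy $X_i'$ gives
$$\bar w_i\,E[1/\ell_{i,\theta}''(g_i)]\le E\cosh(B(X_i-X_i'))\le1+CB^2\bar s^2.$$
Let $a=(I+\sum_i\bar w_ik_i\otimes k_i)^{-1}k_x$, and set
$$\sigma^2=a(x)=\|a\|^2+\sum_i\bar w_ia_i^2=s(x)^2(1+O(B\bar s)).$$
For any $b$, we have $b(x)=\langle b,a\rangle+\sum_i\bar w_ia_ib_i$. By Cauchy–Schwarz,
$$\langle k_x,(\nabla^2V)^{-1}k_x\rangle\le\|a\|^2+\sum_i\bar w_i^2a_i^2/\ell_{i,\theta}''(g_i).$$
The Brascamp–Lieb inequality [4] bounds $\operatorname{var}g(x)$ by the expectation of the left side. Thus $\operatorname{var}g(x)\le(1+CB^2\bar s^2)\sigma^2$.

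By integration by parts, the score of $g(x)$ is $-E[\partial_aV\mid g(x)]/\sigma^2$. Its Fisher information therefore satisfies
$$\mathcal I\le\frac{E(\partial_aV)^2}{\sigma^4}=\frac{E\,\partial_a^2V}{\sigma^4}=\sigma^{-2}.$$
Together with the Cramér–Rao bound, this gives
$$1\le\mathcal I\operatorname{var}g(x)\le1+CB^2\bar s^2,\qquad\operatorname{var}g(x)=s(x)^2(1+O(B\bar s)).$$
The Gaussian log-Sobolev inequality [9] bounds the KL divergence from the law of $g(x)$ to the normal law with the same mean and variance by $(\mathcal I\operatorname{var}g(x)-1)/2$. Their total variation distance is thus $O(B\bar s)$.

Finally, $E\nabla V=0$ and (5) give $(I+A)(Eg-\hat f)=-\sum_iw_i\rho_ik_i$ with $|\rho_i|\lesssim B\bar s^2$. By (7), $|Eg(x)-\hat f(x)|\lesssim B\Lambda\bar s\,s(x)$.

The mean and variance bounds also hold at the design points, where they give $\max_iEX_i^2\le2\bar s^2$. By continuity, our supposition holds for all $\theta$. Taking $\theta=1$ proves the lemma. ∎

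*Proof of Theorem 3.1.* Take any $\tau>\tau(Z)$. We may assume $\Lambda\sqrt\tau\le c_0$, since otherwise the bound is trivial. By Lemma A.1, it suffices to compare $Q_x$ with $\mathcal N(\hat f(x),s(x)^2)$.

For $z$ with $r(z)>0$, let $u=u^z=P^\perp k_z/r(z)$. This is a unit vector with $u(z)=r(z)$ and $|u_i|\le r(x_i)\le\bar r$. The inducing set $Z\cup\{z\}$ spans $U\oplus\mathbb Ru$. No perturbation of $Q$ within the corresponding family can raise the ELBO by more than $\tau$.

*Step 1: perturbing the variance and the mean.* Let $a=\langle u,\tilde Au\rangle$. By (4), the values of $L_i''$ along both perturbations below stay within a factor two of $\tilde w_i$.

Replacing $S$ by $S-\sqrt\tau\,u\otimes u$ raises the ELBO by at least $\sqrt\tau a/4-\tau/2$. Hence $a\le6\sqrt\tau\le1/2$.

Replacing $\mu$ by $\mu\pm\sqrt\tau u$, with the better sign, raises it by at least $\sqrt\tau|\langle e,u\rangle|-\tau(\frac12+a)$. Since $e\in U^\perp$, we have $e(z)=r(z)\langle e,u\rangle$. Consequently,
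$$\langle u^z,\tilde Au^z\rangle\le6\sqrt\tau,\qquad|e(z)|\le2\sqrt\tau\,r(z).\tag{9}$$
The second bound is trivial when $r(z)=0$.

*Step 2: locating the solution.* Consider the compact convex set of $(\Delta,v')\in\mathbb R^{2n}$ with $|\Delta_i|\le\bar s+\bar r$ and $0\le v_i'\le2\bar s^2+\bar r^2$. On this set, define $w_i'=L_i''(\hat f_i+\Delta_i,v_i')$, and define $\rho_i$ by
$$L_i'(\hat f_i+\Delta_i,v_i')=\ell_i'(\hat f_i)+w_i(\Delta_i+\rho_i).$$
By (4) and (5), $w_i'\in[w_i/2,2w_i]$ and $|\rho_i|\lesssim B(\bar s+\bar r)^2$. With $A'=\sum_iw_i'k_i\otimes k_i$, put
$$\mu'=\hat f+G\Big(e-\sum_iw_i\rho_ik_i\Big),\qquad S'=(I+PA'P)^{-1}.$$
By (7),
$$\mu'(x)-\hat f(x)=e(x)-\sum_iw_iG(x,x_i)(e_i+\rho_i).\tag{10}$$
Therefore $|\mu_i'-\hat f_i|\le2\Lambda\sqrt\tau\,\bar r+CB\Lambda(\bar s+\bar r)^2\le\bar s+\bar r$. By (8), $\langle k_i,S'k_i\rangle\le2\bar s^2+\bar r^2$.

The continuous map $(\Delta,v')\mapsto(\mu_i'-\hat f_i,\langle k_i,S'k_i\rangle)_{i\le n}$ thus has a fixed point, by Brouwer's theorem. At the fixed point, $(\mu',S')$ solves the equations in (6) with the same vector $e$.

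These are the stationarity equations of $\mathrm{ELBO}(\mu',S')+\langle e,\mu'\rangle$, where $\mu'$ ranges over all of $H$. By strict concavity, $(\mu',S')=(\mu,S)$. In particular, $\tilde w_i\in[w_i/2,2w_i]$, and (10) holds for $\mu$.

*Step 3: the mean.* By (9), $\|u^z\|_*^2\le2$. Hence
$$r(z)=u^z(z)\le\sqrt2\,s(z)\quad\text{for every }z.$$
Thus $\bar r\le\sqrt2\,\bar s$. Step 2 now gives $|\rho_i|\lesssim B\bar s^2$ and $\tilde w_i=w_i(1+O(B\bar s))$. With $\eta=\sqrt\tau+B\bar s$, equations (7), (9) and (10) yield
$$|\mu(x)-\hat f(x)|\lesssim\Lambda\eta\,s(x).$$

*Step 4: perturbing the correlations.* Take $g\in U$ with $\langle g,S^{-1}g\rangle=1$, so that $\|g\|_*^2\le2$. For $\theta=\pm\sqrt\tau$, replace $S$ by
$$S+\theta(g\otimes u+u\otimes g)+\theta^2u\otimes u.$$
The Schur complement in the direction $u$ is still one. So the operator is positive definite, its determinant is unchanged, and its trace increases by $\tau$.

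The variance $v_i$ changes by $2\theta g_iu_i+\tau u_i^2=O(\bar s^2)$. By (4) and Cauchy–Schwarz, the ELBO changes by $-\theta\langle g,\tilde Au\rangle+O(\tau+B\bar s\sqrt\tau)$. Hence $|\langle g,\tilde Au\rangle|\lesssim\eta$. Replacing $\tilde A$ by $A$ costs $O(B\bar s)$. We conclude that
$$|\langle g,Au^z\rangle|\lesssim\eta\|g\|_*\quad(g\in U),\qquad|\langle u^z,Au^{z'}\rangle|\lesssim\eta,\tag{11}$$
where the second bound follows from (9).

*Step 5: the variance.* Let $S_0=(I+PAP)^{-1}$. Then $\sigma_Q^2(x)=(1+O(B\bar s))\langle k_x,S_0k_x\rangle$. Put $g=S_0k_x$ and $b=Gk_x$. The resolvent identity gives
$$\langle k_x,S_0k_x\rangle-s(x)^2=\langle Pg,AP^\perp b\rangle+\langle P^\perp g,APb\rangle+\langle P^\perp g,AP^\perp b\rangle.$$
Here $P^\perp g=r(x)u^x$, and $\|Pg\|_*\le s(x)$ by (8).

By (7) and Step 3, $P^\perp b$ is a linear combination of $u^x,u^{x_1},\dots,u^{x_n}$ whose coefficients have absolute sum at most $\sqrt2\Lambda s(x)$. It follows that $\|Pb\|_*\le\|b\|_*+\|P^\perp b\|_*\le3\Lambda s(x)$.

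By (11), each of the three terms is $O(\Lambda\eta\,s(x)^2)$. Together with Step 3, this shows that $d_{TV}(Q_x,\mathcal N(\hat f(x),s(x)^2))\lesssim\Lambda\eta$. Let $\tau\downarrow\tau(Z)$. ∎

### A.2 Rescaled Matérn prior

Throughout this subsection $h\in[h_{\gamma_-},h_{\gamma_+}]$. For Theorems 3.2 and 3.3, take $\gamma_\pm=\gamma$. Without loss of generality $f_0\in C^\alpha$ with $0<\alpha<\beta$. All constants and $o(1)$ terms are uniform in $h$ and over bounded subsets of $C^\alpha$. Set
$$D=h^{-d},\qquad s_h=(nh^d)^{-1/2},\qquad w_i^0=\psi''(f_0(x_i)),\qquad q=\psi''(f_0)\,p.$$
Then $ns_h^2=D$, and both $D$ and $1/s_h$ grow at least like a power of $n$.

We start with a standard sampling inequality; compare [15]. Let $|g|_{\beta,\mathcal B}$ denote the Sobolev–Slobodeckij seminorm on a cube $\mathcal B$.

**Lemma A.2.** There is an odd integer $M_0=M_0(\beta,d)\ge3$ with the following property. Split a cube $\mathcal B$ of side $R\le1/2$ into $M_0^d$ equal subcubes, and take a point $z_l$ in each non-central subcube. If $g^{\mathcal B}$ is $g|_{\mathcal B}$ transported to the unit cube, then
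$$\|g^{\mathcal B}\|_\infty\lesssim\|g^{\mathcal B}\|_{H^\beta}\lesssim\max_l|g(z_l)|+R^{\beta-d/2}|g|_{\beta,\mathcal B}.$$

*Proof.* The first bound is the Sobolev embedding. By the Bramble–Hilbert lemma [8], there is a polynomial $\mathsf p$ of degree less than $\beta$ with
$$\|g^{\mathcal B}-\mathsf p\|_{H^\beta}\lesssim|g^{\mathcal B}|_\beta=R^{\beta-d/2}|g|_{\beta,\mathcal B}.$$
Such polynomials satisfy $\|\nabla\mathsf p\|_\infty\lesssim\|\mathsf p\|_\infty$. For large $M_0$, $\|\mathsf p\|_\infty$ is therefore at most twice the maximum of $|\mathsf p|$ over the transported points. Combine these bounds with the embedding. ∎

Tile the torus by cubes of side $\underline h\asymp(\log^2n/n)^{1/d}$. By Chernoff's bound, with probability tending to one every such cube $\mathcal B$ contains $(1+o(1))n\int_{\mathcal B}p$ design points. We work on this event from now on. The next lemma is an equivalent-kernel approximation in the spirit of [20, 28].

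**Lemma A.3.** Define $A$, $G$, $s(x)$ and $\Lambda$ from any weights satisfying $\max_i|w_i/w_i^0-1|=o(1)$.

(a) For all $g\in H$, $|\langle g,Ag\rangle-n\int qg^2|\le o(1)(\|g\|^2+n\|g\|_2^2)$. Moreover, $s(x)\asymp s_h$ uniformly in $x$.

(b) Suppose that $\langle b,g\rangle=\sum_iw_i\rho_ig_i+n\int\zeta g$ for all $g\in H$. Then $\|Gb\|_\infty\lesssim\max_i|\rho_i|+\|\zeta\|_\infty$. In particular, $\Lambda\lesssim1$.

(c) For each $x$, $\sum_iw_iG(x,x_i)^2/s(x)^2\to1-d/(2\beta)$.

(d) We have $\log\det(I+A)\lesssim D$. For each fixed $K$ there is $c_K>0$ such that, for large $n$, $\lambda_j(A)\ge c_K$ for all $j\le KD$.

*Proof.* Let $\operatorname{osc}g(y)=\sup_{|y'-y|_\infty\le\underline h}|g(y')-g(y)|$. Summing over the cubes of the tiling gives, for continuous $g$,
$$\Big|\frac1n\sum_iw_ig_i-\int qg\Big|\le o(1)\int|g|+C\int\operatorname{osc}g.\tag{12}$$

(a) On the unit cube, $H^\beta$ embeds in $C^\theta$ for some $\theta>0$. Rescale this embedding to the cube of side $h$ centred at $y$, and integrate over $y$. We obtain
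$$\int(\operatorname{osc}g)^2\lesssim(\underline h/h)^{2\theta}\big(\|g\|_2^2+h^{2\beta}\|g\|_{H^\beta}^2\big).$$
Applying (12) to $g^2$ proves the first claim. Consequently $\|g\|_*^2\asymp\|g\|^2+n\|g\|_2^2$, and
$$s(x)^2=\sup_g\frac{g(x)^2}{\|g\|_*^2}\asymp\frac1n\sum_j\frac1{h^{2\beta}(1+|2\pi j|^2)^\beta+1}\asymp s_h^2.$$

(b) For $c$ in the range of $q$, define
$$\Gamma_x^c(y)=\frac1n\sum_j\frac{e^{2\pi\mathrm i\,j\cdot(y-x)}}{h^{2\beta}(1+|2\pi j|^2)^\beta+c},\qquad\text{so that}\quad g(x)=\langle g,\Gamma_x^c\rangle+nc\int g\Gamma_x^c.$$
By Poisson summation, $n\Gamma_0^c$ is the periodization of $h^{-d}\varphi(\cdot/h)$, where $\varphi$ has Fourier transform $((h^2+|\omega|^2)^\beta+c)^{-1}$.

The derivatives of this symbol up to order $d+1$ are $O(1+|\omega|^{2\beta-d-1})$ for $|\omega|\le1$, and $O(|\omega|^{-2\beta})$ otherwise. They are uniformly bounded in $L^1$, because $2\beta>d\ge1$. Hence $|\varphi(y)|\lesssim(1+|y|)^{-d-1}$, and the functions $\varphi$ are uniformly equicontinuous.

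Put $\mathcal K(y)=h^{-d}(1+|y|/h)^{-d-1/2}$, with $|y|$ the distance to zero on the torus. It follows that
$$n|\Gamma_0^c|\lesssim\mathcal K,\qquad n\operatorname{osc}\Gamma_0^c\le o(1)\mathcal K.$$
Also $\int\mathcal K\lesssim1$, and $n^{-1}\sum_i\mathcal K(x_i-x)\lesssim1$ by (12).

Normalize so that $|\rho_i|,|\zeta|\le1$, and let $g=Gb$. Testing $(I+A)g=b$ against $\Gamma_x^c$ gives
$$g(x)=\sum_iw_i\rho_i\Gamma_x^c(x_i)+n\int\zeta\Gamma_x^c+\Big\{nc\int g\Gamma_x^c-\sum_iw_ig_i\Gamma_x^c(x_i)\Big\}.$$
Subtract this identity at two points within distance $\underline h$, using the same $c$. This shows that $\|\operatorname{osc}g\|_\infty\le o(1)(1+\|g\|_\infty)$.

Now take $c=q(x)$. The first two terms are $O(1)$. By (12) and the uniform continuity of $q$, the term in braces is at most $o(1)\|g\|_\infty+C\|\operatorname{osc}g\|_\infty$ in absolute value. Thus $\|g\|_\infty\lesssim1$.

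Choosing $\rho_i=\operatorname{sign}G(x,x_i)$ and $\zeta=0$, and using (a), bounds $\Lambda$.

(c) Let $c=q(x)$ and $\Gamma=\Gamma_x^c$. Then $\|\Gamma\|_*\lesssim s_h$ and $n\int(q-c)^2\Gamma^2=o(s_h^2)$. By the polarized form of (a),
$$\langle g,(I+A)(Gk_x-\Gamma)\rangle=nc\int g\Gamma-\langle g,A\Gamma\rangle=o(s_h)\|g\|_*.$$
So $\|Gk_x-\Gamma\|_*=o(s_h)$. The ratio in (c) is therefore $nc\int\Gamma^2/\Gamma(x)+o(1)$. By Riemann sums, it converges to $-cF'(c)/F(c)$, where
$$F(c)=\int_{\mathbb R^d}(|\omega|^{2\beta}+c)^{-1}d\omega=c^{d/(2\beta)-1}F(1).$$

(d) For any orthogonal projection $P$, Fischer's inequality states that
$$\det(I+A)\le\det(I+PAP)\det(I+P^\perp AP^\perp).\tag{13}$$
Let $P$ project onto the frequencies $|j|\le1/h$. By (a),
$$\log\det(I+PAP)\lesssim\sum_{|j|\le1/h}\{1+|\log(h(1+|j|))|\}\lesssim D.$$
Also $\operatorname{tr}P^\perp A\lesssim\sum_{|j|>1/h}|hj|^{-2\beta}\lesssim D$. This proves the first claim.

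Trigonometric polynomials of degree at most $K'/h$ satisfy $\|g\|^2\le C_{K'}n\|g\|_2^2$. The second claim follows from (a) and the min–max principle. ∎

We next expand the mode. Let $A_0$, $G_0$ and $s_0(x)$ correspond to the weights $w_i^0$. Given the design, the errors $\varepsilon_i=y_i-\psi'(f_0(x_i))$ are centred and uniformly sub-exponential, with variances $w_i^0$. Define
$$J(g)=\|g\|^2+\sum_iw_i^0(g_i-f_0(x_i))^2,\qquad\bar f=G_0\sum_iw_i^0f_0(x_i)k_i,\qquad W=G_0\sum_i\varepsilon_ik_i.$$
The function $\bar f$ minimizes $J$, and we write $J_h=J(\bar f)$. Put
$$\omega_h=h^\alpha+s_h\sqrt{\log n},\qquad\Psi=\tfrac12\|\hat f\|^2+\sum_i\{\ell_i(\hat f_i)-\ell_i(f_0(x_i))\}.$$

**Lemma A.4.** We have $\|\bar f-f_0\|_\infty\lesssim h^\alpha$ and $J_h\lesssim nh^{2\alpha}$. With probability tending to one, simultaneously for any $O(\log n)$ prescribed values of $h$,
$$\max_i|\hat f_i-f_0(x_i)|\lesssim\omega_h,\qquad\|\hat f-\bar f-W\|_\infty\lesssim\omega_h^2,\qquad J(\hat f)\lesssim J_h+D,$$
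$$\Psi=\tfrac12(J_h-\operatorname{tr}A_0G_0)+o(J_h+D).$$

*Proof.* Let $f_1$ be a smooth Littlewood–Paley truncation of $f_0$ at frequency $1/h$. The dyadic blocks of $f_0$ have supremum norm $O(2^{-l\alpha})$, and $\alpha<\beta$. Hence $\|f_0-f_1\|_\infty\lesssim h^\alpha$ and $\|f_1\|^2\lesssim nh^{2\alpha}$.

For the same reason, $\langle f_1,g\rangle=n\int\zeta g$, where $\zeta=h^{2\beta}(1-\nabla^2)^\beta f_1$ satisfies $\|\zeta\|_\infty\lesssim h^\alpha$. Since
$$\bar f-f_1=G_0\Big(\sum_iw_i^0(f_0-f_1)(x_i)k_i-f_1\Big),$$
Lemma A.3(b) gives the first claim. The second follows from $J_h\le J(f_1)$.

We have $\sum_jG_0(x_i,x_j)^2\lesssim s_h^2$ and $|G_0(x_i,x_j)|\lesssim s_h^2$. Bernstein's inequality and a union bound give $\max_i|W_i|\lesssim s_h\sqrt{\log n}$.

For $\Delta\in\mathbb R^n$, define $\rho_i(\Delta)$ by $\psi'(f_0(x_i)+\Delta_i)=\psi'(f_0(x_i))+w_i^0(\Delta_i+\rho_i)$. The equation for the mode reads
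$$\hat f=\bar f+W-G_0\sum_iw_i^0\rho_i(\Delta)k_i,\qquad\Delta_i=\hat f_i-f_0(x_i).\tag{14}$$
If $\max_i|\Delta_i|\le C\omega_h$, then the last term has supremum norm $O(\omega_h^2)$, by (5) and Lemma A.3(b). For a large constant $C$, Brouwer's theorem thus gives a solution of (14) with $\max_i|\Delta_i|\le C\omega_h$. The mode is unique, so the two supremum bounds follow.

For the rest of the proof, $\|\cdot\|_*$ uses the weights $w_i^0$. The quadratic form $\|W\|_*^2=\sum_{i,j}\varepsilon_i\varepsilon_jG_0(x_i,x_j)$ has conditional mean $\operatorname{tr}A_0G_0\lesssim D$ and conditional variance $O(D)$. The sum $\sum_i\varepsilon_i(\bar f-f_0)(x_i)$ has conditional variance at most $J_h$. By Chebyshev's inequality, outside an event of probability $O(D^{-1/2})$,
$$\big|\|W\|_*^2-\operatorname{tr}A_0G_0\big|\le D^{3/4},\qquad\Big|\sum_i\varepsilon_i(\bar f-f_0)(x_i)\Big|\le J_h^{1/2}D^{1/4}.$$
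These probabilities sum to $o(1)$ over $O(\log n)$ bandwidths.

We have $J(\bar f+g)=J_h+\|g\|_*^2$. The last term of (14) has squared $*$-norm at most $\sum_iw_i^0\rho_i^2\le o(1)J(\hat f)$. Therefore $J(\hat f)\lesssim J_h+D$.

Finally, the objective whose minimum is $\Psi$ has quadratic approximation $\frac12J(g)-\sum_i\varepsilon_i(g-f_0)(x_i)$. This is minimized at $\bar f+W$, with value
$$\tfrac12J_h-\tfrac12\|W\|_*^2-\sum_i\varepsilon_i(\bar f-f_0)(x_i).$$
At both $g=\hat f$ and $g=\bar f+W$, the two objectives differ by $O(\omega_h)J(g)=o(J_h+D)$. So do their minima. ∎

We now work on the event of Lemma A.4. In particular, Lemma A.3 applies to the weights $w_i=\psi''(\hat f_i)$.

The equation for the mode gives, for every $Q=(\mu,S)$,
$$-\mathrm{ELBO}(Q)=\sum_i\ell_i(f_0(x_i))+\Psi+\mathcal E(Q),\tag{15}$$
where
$$\mathcal E(Q)=\tfrac12\|\mu-\hat f\|^2+\tfrac12\operatorname{tr}(S-I-\log S)+\sum_ib_i,$$
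$$b_i=E_Q\big[\psi(f(x_i))-\psi(\hat f_i)-\psi'(\hat f_i)(f(x_i)-\hat f_i)\big].$$
All terms of $\mathcal E$ are nonnegative.

Write $\Delta_i=\mu_i-\hat f_i$. The function $\log\psi''$ is Lipschitz, and the $\hat f_i$ are bounded. The integral form of Taylor's remainder therefore gives
$$b_i\gtrsim\min(1,\Delta_i^2+v_i),\qquad\tilde w_i\lesssim1+b_i,\tag{16}$$
$$b_i=(\tfrac12+o(1))w_i(\Delta_i^2+v_i)\quad\text{whenever }|\Delta_i|+v_i=o(1).\tag{17}$$
For the second bound in (16), note that the remainder at a point $t$ with $|t-\hat f_i|\ge1$ is at least $\psi''(t)\int_0^1ye^{-By}dy$.

Let $\phi(t)=t-\log(1+t)$.

**Lemma A.5.** (a) Fix $K$. Uniformly over subspaces $U$ for which $Q=Q_U$ satisfies $\mathcal E(Q)\le KD$, we have $\sup_x\sigma_Q(x)=o(1)$ and
$$\mathcal E(Q)\ge(\tfrac12-o(1))\{\log\det(I+A)+\operatorname{tr}\phi(P^\perp AP^\perp)\}.$$

(b) Suppose that $h^\alpha\lesssim s_h$ and $m/D\to\infty$. With probability tending to one, some $Z$ with $|Z|\le m$ satisfies $\mathcal E(Q_Z)\le\frac12\log\det(I+A)+o(D)$.

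*Proof.* (a) Fix $\eta\in(0,1)$. By (16), at most $CKD/\eta^2$ design points have $v_i>\eta^2$.

Take a cube around $x$ of side $R=K'(D/n)^{1/d}$, with $K'=K'(K,\eta)$ large. Then each of its $M_0^d$ subcubes contains a design point with $v_i\le\eta^2$. Apply Lemma A.2 to $g=S^{1/2}a$ with $\|a\|\le1$. Since $S\preceq I$, taking the supremum over $a$ gives
$$\sigma_Q(x)\lesssim\eta+R^{\beta-d/2}(nh^{2\beta})^{-1/2}.$$
Write $h=h_{\gamma'}$. The square of the last term is of order $h^{4\beta\gamma'/d-(2\beta-d)}$, which tends to zero because $\gamma'\ge\gamma_->\gamma_0$. As $\eta$ was arbitrary, $\sup_x\sigma_Q(x)=o(1)$.

Let $\bar v=\max_iv_i$. We claim that $b_i\ge(\frac12-o(1))w_iv_i$ for all $i$. If $|\Delta_i|\le\bar v^{1/4}$, this follows from (17). Otherwise, (16) gives $b_i\gtrsim\bar v^{1/2}\gg v_i$. Hence
$$\mathcal E(Q)\ge(\tfrac12-o(1))\operatorname{tr}(S-I-\log S+AS).$$
Over the variational family, the trace is minimized at $S=(I+PAP)^{-1}$, with value
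$$\log\det(I+PAP)+\operatorname{tr}P^\perp A.\tag{18}$$
Now apply (13).

(b) Start with the regular grid $Z_0$ having $M=\lfloor(m/2)^{1/d}\rfloor$ points per axis, so that $Mh\to\infty$. Let $P_0$ be its projection.

Apply Lemma A.2 on cubes of side $M_0/M$ that cover the torus with bounded overlap. Every $g$ vanishing on $Z_0$ then satisfies
$$\|g\|_\infty\lesssim M^{d/2-\beta}\|g\|_{H^\beta},\qquad\|g\|_2\lesssim M^{-\beta}\|g\|_{H^\beta}.$$
Hence $\sup_x\|P_0^\perp k_x\|=o(s_h)$ and $\operatorname{tr}P_0^\perp A=o(D)$. By Lemma A.3(a), also $\|P_0^\perp AP_0^\perp\|_{op}=o(1)$.

Write
$$\hat f=\sum_i\varepsilon_ik_i+\sum_i\{\psi'(f_0(x_i))-\psi'(\hat f_i)\}k_i.$$
After projection by $P_0^\perp$, the first sum has conditional expected squared norm $o(D)$. The second has squared norm at most $o(1)J(\hat f)=o(D)$. Thus $\|P_0^\perp\hat f\|^2=o(D)$ with probability tending to one.

Next, add points $z$ for as long as some $z$ satisfies $|(P^\perp\hat f)(z)|>r(z)$. This is a form of greedy kernel interpolation [26]. Each addition lowers $\|P^\perp\hat f\|^2$ by more than one, so there are $o(D)\le m/2$ additions.

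For the final set, take $\mu=P\hat f$ and $S=(I+PAP)^{-1}$. Then $|\Delta_i|\le r(x_i)=o(1)$, and $v_i=o(1)$ by (8). By (17) and (18),
$$2\mathcal E(\mu,S)\le(1+o(1))\big\{\|P^\perp\hat f\|_*^2+\log\det(I+PAP)+\operatorname{tr}P^\perp A\big\}.$$
Since $P^\perp\preceq P_0^\perp$, the right side is at most $\log\det(I+A)+o(D)$. ∎

The next lemma is the exchange argument. We show that most of the domain is densely covered by inducing points, so that one of them can always be removed at little cost.

**Lemma A.6.** Suppose that $h^\alpha\lesssim s_h$ and $m/D\to\infty$. Then $\bar r\to0$ and $\tau(Z)\to0$ in probability, uniformly over sets $Z$ trained with budget $m$.

*Proof.* By Lemma A.5(b), $\mathcal E(Q_Z)\le\frac12\log\det(I+A)+o(D)\lesssim D$. The same bound holds for every superset of $Z$. Lemma A.5(a) then gives $\bar r\le\sup_x\sigma_Q(x)=o(1)$ and
$$\operatorname{tr}\phi(P^\perp AP^\perp)=o(D).\tag{19}$$

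*Step 1: most cubes are well covered.* Fix a small $\eta>0$. Tile the torus by cubes of side $R\sim\eta h$, and split each as in Lemma A.2. Call a cube *full* if each of its open subcubes meets $Z$.

In every cube that is not full, place a rescaled copy of a fixed smooth bump in an empty subcube. These bumps vanish on $Z$, so they lie in $U^\perp$. Their span satisfies $\|g\|_{H^\beta}\lesssim R^{-\beta}\|g\|_2$. For integer orders this follows from the disjoint supports, and in general it follows by interpolation.

By Lemma A.3(a), $\langle g,Ag\rangle\ge c_\eta\|g\|^2$ on this span. By (19) and the min–max principle, only $o(D)$ cubes are not full. There are therefore at least $c\eta^{-d}D$ full cubes $\mathcal B_j$. In each, choose $z_j\in Z$ in the central subcube.

*Step 2: some point carries little information.* Let $z\notin Z$ be arbitrary and put $Z'=Z\cup\{z\}$. From now on, $U$, $P$, $r$, $\tilde A$, $b_i$ and $Q=(\mu,S)$ refer to $Z'$. Let $u^j\in U$ be a unit vector vanishing on $Z'\setminus\{z_j\}$. It exists because the kernel is strictly positive definite.

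Let $\chi_j$ be a rescaled copy of a fixed smooth cutoff, supported in the interior of $\mathcal B_j$ and equal to one on its central subcube. The function $\tilde u^j=\chi_ju^j$ agrees with $u^j$ on $Z'$. Hence $P\tilde u^j=u^j$.

The function $u^j$ has a zero in every non-central subcube of $\mathcal B_j$. By Lemma A.2, the dilated function $\tilde u^j(R\,\cdot)$ has $H^\beta$-norm $O(R^{\beta-d/2}\|u^j\|_{H^\beta})$.

Functions $F_j$ supported in distinct unit cubes satisfy $\|\sum_jF_j\|_{H^\beta}^2\lesssim\sum_j\|F_j\|_{H^\beta}^2$. Indeed, at most two of them contribute at each pair of points in the Slobodeckij integral. Scaling back, we obtain
$$\Big\|\sum_jc_j\tilde u^j\Big\|^2\lesssim\sum_jc_j^2,\qquad\|\tilde u^j\|_\infty\lesssim s_h,$$
with constants independent of $\eta$ and $z$. By duality, $\sum_j\langle\tilde u^j,g\rangle^2\lesssim\|g\|^2$ for all $g\in H$.

Put $\theta_j=\langle u^j,\mu\rangle=\langle\tilde u^j,\mu\rangle$ and $a_j=\langle u^j,\tilde Au^j\rangle$. Then
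$$\sum_j\theta_j^2\lesssim\|\mu\|^2\lesssim J(\hat f)+\mathcal E(Q)\lesssim D.$$
Since $u^j(x)=\tilde u^j(x)-\langle\tilde u^j,P^\perp k_x\rangle$, we also have
$$\sum_ju^j(x)^2\lesssim s_h^2+r(x)^2=o(1).$$
Now $r(x_i)^2\le v_i\lesssim\min(b_i,1)$, so (16) gives
$$\sum_ja_j\lesssim\sum_i(1+b_i)(s_h^2+r(x_i)^2)\lesssim ns_h^2+\sum_ib_i\lesssim D.$$
Some $j$ therefore satisfies $\theta_j^2+a_j\lesssim\eta^d$. We drop the index $j$ from $u^j$, $\theta_j$ and $a_j$.

*Step 3: removing that point.* The inducing set $Z'\setminus\{z_j\}$ spans $U\ominus\mathbb Ru$. Keep the marginal of $Q$ on this subspace and use the prior on its complement. This gives
$$\mu^\circ=\mu-\theta u,\qquad S^\circ=(I-u\otimes u)S(I-u\otimes u)+u\otimes u.$$
Marginalization does not increase the KL divergence to the prior. The means change by $-\theta u_i=o(1)$. The variances change by at most $2|u_i||(Su)_i|+2u_i^2=o(1)$.

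By (4), the values of $L_i''$ along this change are at most $2\tilde w_i$. By (6), $\sum_iL_i'(\mu_i,v_i)u_i=-\theta$ and $\langle Su,\tilde ASu\rangle\le\langle u,Su\rangle\le1$. The ELBO thus falls by at most
$$\theta^2+\theta^2a+2\sqrt a+2a\lesssim\eta^{d/2}.$$

The set $Z'\setminus\{z_j\}$ has at most $m$ points, and $Z$ is trained. Hence
$$\mathcal L(Z\cup\{z\})\le\mathcal L(Z'\setminus\{z_j\})+C\eta^{d/2}\le\mathcal L(Z)+o(1)+C\eta^{d/2}.$$
This is uniform in $z$, and $\eta$ was arbitrary. ∎

*Proof of Theorem 3.2.* Take $\alpha=\gamma$, so that $h^\alpha=s_h$. By Lemmas A.3 and A.4, $\Lambda\lesssim1$ and $\bar s\to0$. Part (i) now follows from Lemma A.6 and Theorem 3.1.

For (ii), let $\dim U\le KD$, and suppose that $\max_id_{TV}(Q_{x_i},\Pi_{x_i})\le\eta$ for a small fixed $\eta$. By Lemma A.1,
$$|\mu_i-\hat f_i|\lesssim s_h,\qquad v_i=(1+O(\eta))s(x_i)^2.$$
Thus $\tilde w_i=(1+o(1))w_i$. With $\tilde G=(I+\tilde A)^{-1}$, it follows that
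$$\operatorname{tr}\tilde A(S-\tilde G)=\sum_i\tilde w_i\{v_i-\langle k_i,\tilde Gk_i\rangle\}\lesssim\eta D.$$
On the other hand, let $F(t)=t^2/(1+t)$. By (6), eigenvalue interlacing and Lemma A.3(d),
$$\operatorname{tr}\tilde A(S-\tilde G)=\operatorname{tr}F(\tilde A)-\operatorname{tr}F(P\tilde AP)\ge\sum_{j>KD}F(\lambda_j(\tilde A))\ge c_K'D.$$
This is a contradiction if $\eta$ is small enough in terms of $K$. ∎

*Proof of Theorem 3.3.* Theorem 3.1 and Lemmas A.4 and A.6 give $\sigma_Q(x)=(1+o_P(1))s_0(x)$ and
$$\mu(x)-f_0(x)=W(x)+O(h^\alpha)+o_P(s_h).\tag{20}$$
Here $s_0(x)\asymp s_h$. The conditional variance of $W(x)$ is $\sum_iw_i^0G_0(x,x_i)^2\le s_0(x)^2$. Taking $\alpha=\gamma$ proves the contraction statement.

If $\alpha>\gamma$, then $h^\alpha=o(s_h)$. Since $\max_i|G_0(x,x_i)|\lesssim s_h^2=o(s_h)$, Lyapunov's theorem applies conditionally on the design. By Lemma A.3(c), $W(x)/s_0(x)$ converges in law to $\mathcal N(0,1-d/(2\beta))$. This gives the limiting coverage. ∎

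*Proof of Theorem 3.4.* We first show that $J_h\gtrsim nh^{2\alpha}$. Fix $\eta>0$, and let $f_2$ be the Littlewood–Paley truncation of $f_0$ at frequency $1/(\eta h)$. Then $\|f_0-f_2\|_\infty\lesssim(\eta h)^\alpha$ and $\|f_2\|^2\le C_\eta nh^{2\alpha}$. Applying Lemma A.3(a) to $g-f_2$ gives, for every $g\in H$,
$$J(g)\ge c\big(\|g\|^2+n\|g-f_0\|_2^2\big)-C(\eta^{2\alpha}+o(1))nh^{2\alpha}.$$
The first bracket is at least $\frac n2\sum_{|j|>1/h}|\mathcal Ff_0(j)|^2\ge\frac12c_*nh^{2\alpha}$. Taking $\eta$ small proves the claim.

For every $h\in\mathcal H_n$ and every $Z$, we have
$$\mathcal E(Q_Z)\ge(\tfrac12-o(1))\log\det(I+A).$$
Indeed, either $\mathcal E(Q_Z)$ exceeds $\log\det(I+A)$, or it is $O(D)$ and Lemma A.5(a) applies. By Lemma A.3(d),
$$\log\det(I+A)-\operatorname{tr}A_0G_0=\sum_j\Big\{\log(1+\lambda_j(A))-\frac{\lambda_j(A)}{1+\lambda_j(A)}\Big\}+o(D)\gtrsim D.$$
By Lemma A.4, therefore,
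$$\Psi+\mathcal E(Q_Z)\gtrsim nh^{2\alpha}+h^{-d},$$
simultaneously over $h\in\mathcal H_n$ and $Z$.

Choose $h_*\in\mathcal H_n$ within a factor two of $h_\alpha$. At this bandwidth, Lemmas A.4 and A.5(b) provide a set of at most $m$ points with $\Psi+\mathcal E\lesssim h_\alpha^{-d}$. The first term of (15) does not depend on $h$. Hence the maximizer satisfies
$$n\hat h^{2\alpha}+\hat h^{-d}\lesssim h_\alpha^{-d},$$
which gives $\hat h\asymp h_\alpha$.

With probability tending to one, $\hat h$ is thus one of a bounded number of deterministic bandwidths $2^lh_*$. Each satisfies $h^\alpha\lesssim s_h$ and $m/D\to\infty$, and $Z$ is trained for the selected one. Applying Lemma A.6 and Theorem 3.1 at each of these bandwidths gives (i) and (ii). Applying (20) and Chebyshev's inequality at each of them gives (iii). ∎

### A.3 Other priors

*Proof of Proposition 4.1.* Define $A_0$, $G_0$, $s_0$, $\bar f$ and $W$ as before. By (3), $\sup_xs_0(x)\lesssim s_n$. By Cauchy–Schwarz, $\sum_iw_i^0|G_0(x,x_i)|\lesssim\sqrt n\,s_0(x)$.

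Since $f_0\in H$, we have $\bar f-f_0=-G_0f_0$. Hence $|\bar f(x)-f_0(x)|\le s_0(x)\langle f_0,G_0f_0\rangle^{1/2}$. For every $b\in H$,
$$\langle f_0,G_0f_0\rangle\le\|f_0-A_0b/n\|^2+\langle b,A_0b\rangle/n^2\to\|f_0-Tb\|^2\quad\text{a.s.},$$
where $T=E[w_1^0k_1\otimes k_1]$. The full support of the design makes $T$ injective, so its range is dense. The bias is therefore $o_P(s_0(x))$.

The fixed point argument for (14) applies with radius $Cs_n\sqrt{\log n}$. Its remainder at $x$ is $O(\sqrt n\,s_0(x)s_n^2\log n)=o(s_0(x))$. Thus
$$\max_i|w_i/w_i^0-1|=o_P(1),\qquad\hat f(x)-f_0(x)=W(x)+o_P(s_0(x)).$$
By (2), $\Lambda\lesssim\sqrt n\,s_n$. So the hypothesis of Theorem 3.1 holds, and its bound tends to zero.

Finally, $W(x)/s_0(x)$ has conditional variance at most one, and its coefficients are at most $\max_is_0(x_i)\to0$ in absolute value. By Lyapunov's theorem, its subsequential limit laws are mixtures of centred normal laws with variances at most one. The coverage claim follows. ∎

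*Proof of Corollary 4.2.* For this kernel, $\|\partial^ag\|_\infty\le2^{|a|/2}\sqrt{a!}\,\|g\|$. So for large $n$, every $g\in H$ is uniformly within $\|g\|/n$ of its Taylor polynomial $\mathsf p$ of degree $\lceil\log n\rceil$.

Markov's polynomial inequality gives $\|\nabla\mathsf p\|_\infty\lesssim(\log n)^2\|\mathsf p\|_\infty$. Hence $|\mathsf p|\ge\|\mathsf p\|_\infty/2$ on a whole closed cell of the initial grid $Z_0$. With probability tending to one, every cell contains at least $c'n(\log n)^{-2d}$ design points. This proves (3) with $s_n^2\asymp(\log n)^{2d}/n$. Applied to functions vanishing on $Z_0$, the same argument gives $\bar r\lesssim1/n$.

For $Z_0$, take $\mu=P\hat f$ and $S=(I+PAP)^{-1}$. Then
$$\|P^\perp\hat f\|\le\bar r\sum_i|y_i-\psi'(\hat f_i)|=O_P(1).$$
Equations (15), (17) and (18) hold for this kernel too. They give
$$\mathcal E(Q_{Z_0})=O_P(|Z_0|\log n)=O_P((\log n)^{2d+1}).$$
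Since $\mathcal E\ge0$, there are $O_P((\log n)^{4d+2})$ additions. These do not increase $\bar r$, and at termination $ns_n^2\tau(Z)\lesssim1/\log n$. Proposition 4.1 applies. ∎
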